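\documentclass[11pt, letterpaper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FindSupElem}{\textsc{Find-Support-Elem}}
\newcommand{\FindRep}{\textsc{Find-Duplicate}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Simple Lower Bounds for Pseudo-deterministic Streaming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A randomized streaming algorithm is pseudo-deterministic if every stream has one answer that the algorithm returns with probability at least $2/3$. Goldwasser, Grossman, Mohanty and Woodruff proved that such an algorithm needs $\widetilde{\Omega}(n)$ bits to find a nonzero entry of an $n$-dimensional turnstile vector, although polylogarithmic space suffices for an ordinary randomized algorithm.

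We give a half-page proof of their theorem. It has no error reduction, no union bound and no auxiliary communication problem, and it improves the bound to $\Omega(n)$.

We also reprove their extensions to finding duplicates and to algorithms whose output has low entropy. All of these follow, with better parameters, from one inequality with a one-page proof. Neither proof uses any earlier lower bound.
\end{abstract}

\section{Introduction}

Consider two basic search problems on streams. In \FindSupElem, a vector in $\mathbb{Z}^n$ starts at zero and receives increments and decrements, and we must name a coordinate that is nonzero at the end. In \FindRep, we read $3n/2$ numbers from $[n]$ and must name one that was repeated. Both can be solved in polylogarithmic space by sampling a random answer \cite{JST11}. So if Alice and Bob each run such an algorithm on a stream with many correct answers, they will almost certainly disagree.

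Goldwasser, Grossman, Mohanty and Woodruff \cite{GGMW20} showed that this cannot be helped: an algorithm that makes Alice and Bob agree needs nearly linear space. Their proof first makes the algorithm extremely reliable, so that it survives a long sequence of queries without a single mistake. This step costs a logarithmic factor, and it becomes delicate once the algorithm may choose among several answers. We ask:

\begin{center}
\emph{Can the lower bound be proved directly, with the algorithm's mistakes left in?}
\end{center}

\subsection{Our Contributions}

We show that it can, and that the proofs become shorter as a result. Theorem numbers for \cite{GGMW20} refer to its arXiv version.

\paragraph{\FindSupElem:}
The main theorem of \cite{GGMW20} (their Theorem 1.1) rules out pseudo-deterministic algorithms with $\tilde{o}(n)$ memory. We prove it in the following form.

\begin{theorem}\label{thm:main}
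Every pseudo-deterministic algorithm for \FindSupElem{} uses at least $\frac13\lfloor n/4\rfloor$ bits of space.
\end{theorem}

The vector in our hard streams stays in $\{0,1\}^n$. For such streams $n$ bits suffice, so the bound is optimal up to a constant factor.

\paragraph{Techniques}
We keep one idea from \cite{GGMW20}: insert a set, and then repeatedly delete the algorithm's canonical answer, which lists the set in a fixed order. Their proof goes on to reduce the error to $O(1/n^2)$, pass to a one-way communication problem, recover much of the list by a union bound, and show with a random family of sets that this recovery problem is hard.

We replace these four steps by a guess. Bob, who holds the memory state, guesses the list one entry at a time, and tosses a coin to decide whether to trust the algorithm or to guess blindly. He succeeds with exponentially small probability, but that is already too often for someone who holds $o(n)$ bits.

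\paragraph{Low-entropy algorithms:}
The strongest form of the lower bound in \cite{GGMW20} concerns \emph{$k$-concentrated} algorithms, which on every stream return some answer with probability at least $1/k$. They prove $\Omega(n/(k\log n))$ for algorithms that never err (their Theorems 4.1 and 5.1). For \FindRep{} with error $1/n^2$, a longer argument gives $\widetilde{\Omega}((n/k)^{1-\eps})$ (their Theorem 4.5). One statement covers all of these.

\begin{theorem}\label{thm:conc}
Let $k\ge1$. Every $k$-concentrated algorithm for \FindSupElem{} or \FindRep{} with error at most $1/(2k)$ uses $\Omega\left(\frac{n}{k\log 2k}\right)$ bits of space.
\end{theorem}

A pseudo-deterministic algorithm meets these hypotheses with $k=3/2$. Hence \FindRep{} also needs $\Omega(n)$ bits. This is the bound stated in their Theorem 3.4, whose proof gives $\Omega(n/\log n)$ once the cost of error reduction is counted. We also sharpen their entropy bounds (their Theorems 1.2 and 1.3) by removing a factor of $\log n$ from inside the logarithm.

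\begin{theorem}\label{thm:entropy}
Suppose an algorithm for \FindSupElem{} or \FindRep{} uses $S$ bits, has error at most $S/n$, and abstains with probability at most $1/2$. Then on some stream, two independent runs return the same element of $[n]$ with probability $O(S/n)$. On that stream the output, conditioned on not abstaining, has entropy at least $\log(n/S)-O(1)$.
\end{theorem}

\paragraph{Techniques}
To handle errors, \cite{GGMW20} run many copies of the algorithm, compare vote counts with random thresholds, and send extra messages to repair bad thresholds. The purpose is to keep a long sequence of queries independent of the algorithm's randomness. Our proof makes a single query, so the issue does not arise. We choose the query, together with a weight for each memory state, to maximize a potential. The lower bound then follows because adding an element to the query, or rescaling some weights, cannot increase the potential.

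The $\ell_2$ sketching bound and the algorithms of \cite{GGMW20} are separate results, which we do not treat.

\subsection{Related work}

Pseudo-determinism goes back to Gat and Goldwasser \cite{GG11}. After \cite{GGMW20}, streaming lower bounds were proved for approximate counting \cite{BKKS23,GGS23}, for finding a missing item \cite{CS24}, and for frequency moments \cite{CCPV26}. The one other route to the main theorem that we know of observes that pseudo-deterministic algorithms are adversarially robust \cite{Sto23} and applies the robust lower bound of \cite{CGS22}. It too needs a whole sequence of answers to be correct, and so needs error reduction.

Our first proof takes its list from \cite{GGMW20}. Deleting found elements in order to decode a set was used earlier by Kapralov et al.\ \cite{KNP17}. Mixing an unreliable predictor with a blind guess is a standard coding device. It plays the role that Fano's inequality plays in the lower bound for augmented indexing, as presented for example by Feldman and Xiao \cite{FX14}.

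In our second proof, the rescaling is the weighted majority update of Littlestone and Warmuth \cite{LW94}. Aaronson \cite{Aar05} used learning from mistakes in a related way to study one-way messages. Fixing an extremal set of coordinates so that the others are not too biased is familiar from lifting \cite{GLM16} and from sunflower bounds \cite{ALWZ21}. Recent pseudo-deterministic communication bounds \cite{GHR26,Wat26,CCPV26} alternate between fixing coordinates and passing to inputs on which the answer is nearly constant. The closest to ours is that of Chen, Chakraborty, Pavan and Vinodchandran \cite{CCPV26}, for Gap Hamming. We perform both kinds of step in one maximization, and we do not need a canonical answer.

\subsection{Open Problems}

\paragraph{The remaining logarithm:} For \FindRep, there is an $O(k)$-concentrated algorithm with $\widetilde{O}(n/k)$ space \cite[Theorem 4.4]{GGMW20}. Can the factor $\log 2k$ be removed from Theorem~\ref{thm:conc}?

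\paragraph{Several passes:} Both of our proofs restart the algorithm from a single saved state. Is there a comparably short argument for algorithms that make two passes?

\subsection{Table of complexities}

Table~\ref{tab:bounds} compares the space lower bounds. The last two rows use the conventions on abstention given in Theorem~\ref{thm:entropy} and Section~\ref{sec:prelim}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Algorithm} & \textbf{Proved in \cite{GGMW20}} & \textbf{Proved here} \\ \hline
Pseudo-deterministic & $\Omega(n/\log n)$ & $\Omega(n)$ \\ \hline
$k$-concentrated, zero error & $\Omega(n/(k\log n))$ & $\Omega(n/(k\log 2k))$ \\ \hline
$k$-concentrated, error $1/n^2$ & $\widetilde{\Omega}((n/k)^{1-\eps})$ & $\Omega(n/(k\log 2k))$ \\ \hline
Entropy $\log k$, zero error & $\Omega(n/(k\log n))$ & $\Omega(n/k)$ \\ \hline
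$k$-pseudo-deterministic, zero error & $\Omega(n/(k\log n))$ & $\Omega(n/k)$ \\ \hline
\end{tabular}
\caption{Lower bounds for \FindSupElem{} and \FindRep, for $k\le n$.}
\label{tab:bounds}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. We assume that $n\ge4$, and for \FindRep{} that $n$ is even. A stream for \FindSupElem{} is legal if its final vector is nonzero. To \emph{insert} or \emph{delete} $j$ is to add $1$ or $-1$ to coordinate $j$. The elements of a set are always streamed in increasing order.

An algorithm makes one pass, and \emph{uses $S\ge1$ bits} if it has $2^S$ memory states. It may consult its random string $\rho$ and its position in the stream for free, which only strengthens the lower bounds. We consider streams of length at most $3n/2$, on which there are finitely many deterministic algorithms with $2^S$ states. So we may assume that $\rho$ takes finitely many values, each with positive probability.

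An algorithm outputs an element of $[n]$, or \emph{abstains} by outputting $\bot$. It has \emph{error at most $\delta$} if on every legal stream it outputs an incorrect element of $[n]$ with probability at most $\delta$.

\begin{definition}[Pseudo-deterministic]
An algorithm is \emph{pseudo-deterministic} if every legal stream has a correct answer, called \emph{canonical}, that is output with probability at least $2/3$.
\end{definition}

In \cite{GGMW20} the requirement is that two runs agree with probability at least $2/3$. This implies ours for any algorithm that is correct with probability above $1/3$, since the probability of agreement is at most the probability of the likeliest output.

\begin{definition}[$k$-concentrated, $k$-pseudo-deterministic]
An algorithm is \emph{$k$-concentrated} if on every legal stream some element of $[n]$ is output with probability at least $1/k$. It is \emph{$k$-pseudo-deterministic} if on every legal stream some set of at most $k$ elements of $[n]$ contains the output with probability at least $\frac{k+1}{k+2}$.
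\end{definition}

The symbol $\bot$ must be excluded here, or the algorithm that always abstains would qualify.

\section{\textsc{Find-Support-Elem}: Pseudo-deterministic lower bound}

\paragraph{Proof Overview:}
There are $N$ possible lists, and $S$ bits of advice can raise Bob's average chance of guessing the right one to at most $2^S/N$. The algorithm is right about each entry with probability $2/3$, so Bob has to guess only about a third of the $\log N$ bits blindly. He also pays one bit per entry for his coin tosses.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\lfloor n/4\rfloor$ and $N=\binom{n}{t}\ge4^t$. Given a $t$-element set $X\subseteq[n]$, let $b_i$, for $i=1,\dots,t$, be the canonical answer on the stream that inserts $X$ and then deletes $b_1,\dots,b_{i-1}$. Call $(b_1,\dots,b_t)$ the \emph{list} of $X$. It is an ordering of $X$, so the $N$ lists are distinct. Let $N_i$ be the number of lists that begin with $b_1,\dots,b_i$. Thus $N_0=N$ and $N_t=1$.

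Bob is given $\rho$ and a memory state. He writes down $t$ entries, tossing a fair coin for each one.
\begin{itemize}
\item On heads, he runs the algorithm from the given state, deletes the entries he has written so far, and writes down its output.
\item On tails, he picks uniformly among the lists that begin with what he has written so far, and copies the next entry.
\end{itemize}
He gives up if what he has written is not the beginning of any list. Let $g(X,\rho)$ be the probability that he writes the list of $X$ when he is given the state reached by inserting $X$. For fixed $\rho$, the sets that lead to any one state contribute at most $1$ in total, because their lists are distinct. Hence $\sum_X g(X,\rho)\le 2^S$.

Now fix $X$, and suppose Bob has written $b_1,\dots,b_{i-1}$. He writes $b_i$ next with probability at least $\frac12\cdot\frac{N_i}{N_{i-1}}$, thanks to tails. If the algorithm with randomness $\rho$ gives the canonical answer on the stream that defines $b_i$, then he does so with probability at least $\frac12$, thanks to heads. That stream does not depend on $\rho$, so this condition fails with probability at most $1/3$. Therefore
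\[
\E_\rho\log g(X,\rho)\ \ge\ -t-\frac13\sum_{i=1}^t\log\frac{N_{i-1}}{N_i}\ =\ -t-\frac13\log N .
\]
By Jensen's inequality $\E_\rho g(X,\rho)\ge2^{-t}N^{-1/3}$. Summing over $X$ gives $2^S\ge2^{-t}N^{2/3}\ge2^{t/3}$.
\end{proof}

\section{Entropy Lower Bounds for \textsc{Find-Duplicate} and \textsc{Find-Support-Elem}}

This section does not use the previous one. It rests on the following inequality, which says that on some stream few outputs can have probability much larger than $S/n+\delta$.

\begin{theorem}\label{thm:key}
Suppose an algorithm for \FindSupElem{} or \FindRep{} uses $S$ bits and has error at most $\delta$. Let $r=\frac{n}{20S}$. Then there is a legal stream on which the probabilities $p_j$ of outputting $j$ satisfy
\begin{equation}\label{eq:key}
\sum_{j=1}^n\Big((3/2)^{rp_j}-1\Big)\ \le\ 4r\,2^{r\delta}.
\end{equation}
\end{theorem}

\paragraph{Proof Overview:}
The stream presents a set $X$ and then rules out a set $B$ of answers. We choose $B$, and weights on the memory states, to maximize a potential. The weights induce a distribution on $X$. Under this distribution no $j$ is almost always a correct answer, or we would gain by adding $j$ to $B$. Also, the probability of outputting $j$ hardly depends on $X$, or we would gain by rescaling the weights of the states that output $j$. That probability is small whenever $j$ is incorrect, so it is almost always small.

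\begin{proof}
Let $\calX$ be the family of subsets of $[n]$ of size $\lfloor3n/4\rfloor$. For $X\in\calX$ and $B\subseteq X$ with $|B|\le n/4$, define a stream $\sigma(X,B)$ in two parts.
\begin{itemize}
\item For \FindSupElem, insert $X$ and then delete $B$.
\item For \FindRep, list $X$ and then list the $\lceil3n/4\rceil$ smallest elements of $[n]\setminus B$.
\end{itemize}
In both cases the stream is legal, the second part depends only on $B$, and every correct answer lies in $X\setminus B$. Let $m_\rho(X)$ be the memory state after the first part.

A \emph{weighting} assigns a number $w(\rho,m)\ge0$ to each random string $\rho$ and state $m$, subject to $\E_\rho\sum_m w(\rho,m)=1$. For a weighting $w$ and any set $B\subseteq[n]$, put
\[
G_w(X)=\prod_\rho w\big(\rho,m_\rho(X)\big)^{r\Pr[\rho]},
\qquad
\Phi(w,B)=\Big(\frac87\Big)^{|B|}\,\frac1{|\calX|}\sum_{X\in\calX:\ B\subseteq X}G_w(X).
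\]
The weightings form a compact set on which $\Phi$ is continuous, so we can fix a pair $(w,B)$ that maximizes $\Phi$. The constant weighting $2^{-S}$ and the empty set show that $\Phi(w,B)\ge2^{-rS}>0$. Let $\mu$ be the distribution on $\{X\in\calX: B\subseteq X\}$ that is proportional to $G_w(X)$.

\begin{claim}\label{claim:small}
$|B|\le n/4$.
\end{claim}
\begin{proof}
By the AM--GM inequality, $G_w(X)\le\big(\E_\rho w(\rho,m_\rho(X))\big)^r\le1$. At most a $(3/4)^{|B|}$ fraction of the sets in $\calX$ contain $B$. So $2^{-n/20}=2^{-rS}\le\Phi(w,B)\le(6/7)^{|B|}\le2^{-|B|/5}$.
\end{proof}

Thus $\sigma(X,B)$ is defined for every $X$ in the support of $\mu$. Let $p_j(X)$ be the probability that the algorithm outputs $j$ on this stream. Say that a pair $(\rho,m)$ \emph{answers $j$} if the algorithm, run with $\rho$ from state $m$ on the second part of the stream, outputs $j$. Put
\[
q_j=\E_\rho\sum_{m:\ (\rho,m)\text{ answers }j}w(\rho,m),
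\qquad\text{so that}\qquad \sum_j q_j\le1 .
\]

\begin{claim}\label{claim:spread}
For every $j\in[n]$, we have $\Pr_{X\sim\mu}[j\in X\setminus B]\le7/8$.
\end{claim}
\begin{proof}
This is trivial if $j\in B$. Otherwise, adding $j$ to $B$ multiplies $\Phi$ by $\frac87\Pr_\mu[j\in X]$, and this factor is at most $1$ by maximality.
\end{proof}

\begin{claim}\label{claim:moment}
For every $j\in[n]$ and $\lambda>0$, we have $\E_{X\sim\mu}\lambda^{rp_j(X)}\le e^{(\lambda-1)rq_j}$.
\end{claim}
\begin{proof}
Multiply the weights of the pairs that answer $j$ by $\lambda$, and then divide all weights by $Z=1+(\lambda-1)q_j$. The result is again a weighting. This multiplies $G_w(X)$ by $\lambda^{rp_j(X)}/Z^r$, so it multiplies $\Phi$ by $\E_\mu\lambda^{rp_j(X)}/Z^r$. By maximality, $\E_\mu\lambda^{rp_j(X)}\le Z^r\le e^{(\lambda-1)rq_j}$.
\end{proof}

We apply Claim~\ref{claim:moment} twice. By Claim~\ref{claim:spread}, with probability at least $1/8$ under $\mu$ the answer $j$ is incorrect, and then $p_j(X)\le\delta$. So $\lambda=1/2$ gives
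\[
\tfrac18\,2^{-r\delta}\ \le\ e^{-rq_j/2}.
\]
Then $\lambda=3/2$, together with $e^x-1\le xe^x$, gives
\[
\E_\mu\Big[(3/2)^{rp_j(X)}-1\Big]\ \le\ e^{rq_j/2}-1\ \le\ \frac{rq_j}{2}\,e^{rq_j/2}\ \le\ 4r\,2^{r\delta}\,q_j .
\]
Summing over $j$ shows that \eqref{eq:key} holds on average over $X\sim\mu$. Hence it holds for some stream $\sigma(X,B)$.
\end{proof}

Every term on the left of \eqref{eq:key} is nonnegative, and the two remaining theorems can be read off from it.

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Take $\delta=1/(2k)$, and put $u=r\delta=\frac{n}{40kS}$. Some $p_j$ is at least $1/k$, so \eqref{eq:key} gives $(9/4)^u-1\le8ku\,2^u$. Dividing by $2^u$ yields $(9/8)^u\le1+8ku\le8k(1+u)$. Hence $u=O(\log2k)$, which is the required bound on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Take $\delta=S/n$, so that $2^{r\delta}\le2$. For $x\ge0$ we have $(3/2)^x-1\ge\frac12\big(x\ln\frac32\big)^2\ge x^2/13$. So \eqref{eq:key} gives
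\begin{equation}\label{eq:collision}
\sum_j p_j^2\ \le\ \frac{104}{r}\ =\ O(S/n).
\end{equation}
Conditioning on not abstaining replaces each $p_j$ by some $p_j'\le2p_j$. By Jensen's inequality, the entropy of $p'$ is at least $-\log\sum_j(p_j')^2\ge\log(n/S)-O(1)$.
\end{proof}

If the algorithm abstains with probability at most $1/\log n$, then dropping the conditioning lowers the entropy by at most one bit. Finally, \eqref{eq:collision} used only the bound on the error, and a $k$-pseudo-deterministic algorithm has $\sum_j p_j^2\ge\frac1k\big(\frac23\big)^2$ by the Cauchy--Schwarz inequality. So any such algorithm with error at most $1/n$ uses $\Omega(n/k)$ bits, which is the last row of Table~\ref{tab:bounds}.

\end{document}
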